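\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fF}{\mathfrak F}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\rarrow}{\longrightarrow}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Second cohomology of a $p$-adic Lie group made discrete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
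We prove that the continuous and the abstract cohomology of any compact
$p$-adic Lie group agree in degrees up to two, and that the former embeds
into the latter in degree three. The coefficients may be any finite module
or any contramodule over the Iwasawa algebra. It follows that every abstract
extension of a $p$-adic Lie group by a finite group is a $p$-adic Lie group.
We also describe the Schur multiplier of an analytic pro-$p$-group, and show
that Bousfield's $H\Z/p$-localization of a group is its pro-$p$-completion
whenever the latter is analytic. The proof combines Nakayama's lemma for
contramodules with the bending of polygons.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{{}}
The cohomology of a topological group $G$ can be computed from the continuous
cochains or from all the cochains. The two theories are related by the
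comparison maps
$$
 \varphi^i\colon H^i_c(G,M)\rarrow H^i(G,M).
$$
One expects that, for sufficiently small groups $G$, finite coefficients $M$
do not notice the difference. For real Lie groups, with the cohomology of the
classifying space on the left, this expectation is Milnor's
conjecture~\cite{Mil}.

For a profinite group, bijectivity of $\varphi^1$ is a matter of subgroups of
finite index being open. This holds for all finitely generated profinite
groups by the theorem of Nikolov and Segal~\cite{NS}. Bijectivity of
$\varphi^2$ means that an extension of $G$ by $M$, given as an abstract group
only, is always profinite.

\subsection{{}}
Much less is known in degree two. For $p$-adic Lie groups the question was
studied by Sury~\cite{Sury}, who treated solvable groups and Chevalley groups.
It was taken up for finitely generated pro-$p$-groups by Fern\'andez-Alcober,
Kazachkov, Remeslennikov, and Symonds~\cite{FKRS}; see also the
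survey~\cite{Nik}. Ivanov and Mikhailov~\cite{IM2} proved that $\varphi^2$ is
\emph{not} surjective for a nonabelian free pro-$p$-group, so finite
presentability is of no help.

The positive results for semisimple groups, starting from those of
Moore~\cite{Mo}, rest on presentations in terms of root subgroups. A group
such as $\SL_1(D)$, where $D$ is a division algebra over $\Q_p$, has no root
subgroups. As far as we know, the problem has remained open for general
$p$-adic Lie groups. The aim of this paper is to solve it.

\subsection{{}}
Our main result (Theorem~\ref{main-thm}) is that \emph{for every compact
$p$-adic Lie group $G$, the map $\varphi^i$ is bijective for $i\le2$ and
injective for $i=3$. This holds with coefficients in any finite $G$-module,
and also in any contramodule over the Iwasawa algebra $\Z_p[[G]]$.}
There is no restriction on the prime $p$, on the Lie algebra of $G$, or on
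torsion in~$G$. All pro-$p$ $G$-modules are contramodules.

\subsection{{}}
Let us explain why contramodules appear. Already for $G=\Z_p$, the homology
group $H_2(G,\Z)=\bigwedge^2_\Z\Z_p$ is a rational vector space of uncountable
dimension. It is nonzero, while its reduction modulo $p$ vanishes. So the
complexes to be compared are too large for the usual Nakayama lemma, and the
theorem is in fact false for the coefficients $\Q_p$ or $\Q_p/\Z_p$.

The way around this is taken from Positselski's memoir on weakly curved
algebras~\cite{Pos}. Over a complete local ring, one replaces free modules
with free \emph{contramodules}. For these, Nakayama's lemma needs no
finiteness assumptions, and a complex is contractible as soon as its reduction
modulo the maximal ideal is acyclic \cite[Lemmas~1.3.1 and~1.3.3]{Pos}.
In~\cite{Pos}, reduction modulo the maximal ideal is what gives a meaning to
acyclicity of curved modules. We apply it to the bar complex of the abstract
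group $G$, completed to a complex of free contramodules over $\Z_p[[G]]$.
The outcome can be compared with \cite[Theorem~B.8.1]{Pos}, according to which
the Ext groups of contramodules over the completion of a Noetherian ring can
be computed over the ring itself. Our ring $\Z[G]$ is very far from being
Noetherian.

\subsection{{}}
The reduction brings all the contramodule coefficients down to a single finite
module. It does not settle the finite case, which requires a separate
argument. One has to show that a central extension $E$ of $G$ by a finite
group splits over an open subgroup.

The only continuous structure visible in $E$ is the action of $G$ by
conjugation. So we fix elements $x_1,\dotsc,x_n\in G$ with the product~$1$,
thought of as the sides of a closed polygon, together with their liftings
to~$E$. An element $z\in G$ close to~$1$ is written as a product of conjugates
of the $x_i$ and lifted accordingly. The question is why the result does not
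depend on the way $z$ was written.

Let $w$ be the product of several consecutive sides. Conjugating these sides
by a $p$-adic power $w^t$ \emph{bends} the polygon along a diagonal. For small
$t$ this does not change the lifted product. We show that, for a suitable
polygon in a semisimple group, any two nearby expressions for $z$ are connected
by finitely many bendings. All the infinite summation takes place in the
parameters $t$, and only finitely many relations are used in the abstract
group~$E$.

\subsection{{}}
Bending of polygons is due to Kapovich and Millson~\cite{KM}; in a group, it
is an instance of Goldman's twist flows~\cite{Gol}. The bendings span the
required tangent space when the vertices of the polygon, joined pairwise by
rigid bars, form an infinitesimally rigid framework. This is the classical
duality between the static and the kinematic rigidity. The existence of such
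frameworks is deduced from \'E.~Cartan's description of the infinitesimal
isometries of a semisimple group, of which we include a proof valid
over~$\Q_p$.

For real Lie groups, the second homology was studied by Sah and
Wagoner~\cite{SW} and Sah~\cite{Sah}. We understand that there is also an
unpublished argument of Deligne for compact real groups. We have not seen it,
and it may be related to ours.

\subsection{{}}
There are three groups of consequences. Firstly, any abstract extension of a
$p$-adic Lie group, compact or not, by a finite group is a $p$-adic Lie group.
Moreover, the class of compact $p$-adic Lie groups is closed under abstract
extensions (Section~\ref{extensions-sect}).

Secondly, the Schur multiplier $H_2(G,\Z)$ of an analytic pro-$p$-group is the
direct sum of its continuous version and a divisible group. In the semisimple
case, the divisible part comes from procyclic subgroups
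(Section~\ref{schur-sect}). This is an analogue of Moore's
theorem~\cite{Mo} on $K_2$ of a local field.

Thirdly, it is a problem going back to Bousfield~\cite{Bou} to tell when the
$H\Z/p$-localization of a group is its pro-$p$-completion. This is known to be
so for finitely presented metabelian groups~\cite{IM1} and finitely generated
solvable groups of finite Pr\"ufer rank~\cite{Iv}, and to fail for nonabelian
free groups~\cite{IM2}. We prove it for all the groups whose
pro-$p$-completions are analytic. These include the subgroups of finite index
in $\SL_n(\Z)$, $n\ge3$ (Section~\ref{bousfield-sect}).

\subsection{{}}
We do \emph{not} prove that $\varphi^3$ is surjective, and we have nothing to
say about the higher degrees. What Proposition~\ref{reduction-prop} shows in
this direction is that a comparison theorem for finite coefficients, up to any
given degree, would extend to all contramodules.

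\section{Contramodules over Iwasawa Algebras}

\subsection{$p$-adic Lie groups} \label{lie-sect}
A \emph{$p$-adic Lie group} is a finite-dimensional analytic group over
$\Q_p$. Homology and cohomology without the index $c$ always refer to the
underlying abstract group. We will use the following standard
facts~\cite{Laz,DDMS,Ser}.

A $p$-adic Lie group $G$ with the Lie algebra $\g$ has a compact open subgroup
$U=\exp L$, where $L\subset\g$ is a $\Z_p$-lattice with $[L,L]\subset p^2L$
and the multiplication in $U$ is given by the Campbell--Hausdorff series. We
call such subgroups \emph{small}. The small subgroups $\exp(p^rL)$ form a base
of neighborhoods of the unit. The power $x^t=\exp(t\log x)$ is an analytic
function of $x\in U$ and $t\in\Z_p$.

Closed subgroups, quotients by closed normal subgroups, and topological
extensions of $p$-adic Lie groups are $p$-adic Lie groups. An analytic map
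whose differential at a point is surjective has a local analytic section
through this point; in particular, it takes neighborhoods of the point to
neighborhoods of its image. The commutator subgroup of a finitely generated
pro-$p$-group is closed. The Iwasawa algebra $\Z_p[[G]]$ of a compact $p$-adic
Lie group is Noetherian.

\begin{lem} \label{finite-index}
Any subgroup of finite index in a compact $p$-adic Lie group is open.
\end{lem}

\begin{proof}
Such a subgroup contains all the $m$-th powers for some $m\ge1$. Hence it
contains the open subgroup $\exp(mL)$.
\end{proof}

\subsection{Nakayama's lemma} \label{nakayama-sect}
For the rest of this section, $G$ is a compact $p$-adic Lie group and
$\Lambda=\Z_p[[G]]$ is endowed with its profinite topology. Choose an open
normal pro-$p$-subgroup $U\subset G$, and let $\m\subset\Lambda$ be the
preimage of the Jacobson radical of $\F_p[G/U]$. The ideal $\m$ is open and
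topologically nilpotent, and the ring $\Lambda/\m$ is finite and semisimple.

We recall the definitions from \cite[Section~1.2]{Pos}. For a set $X$, let
$\Lambda[[X]]$ consist of the formal sums $\sum_{x\in X}\lambda_xx$ such that
every neighborhood of zero in $\Lambda$ contains almost all the~$\lambda_x$.
The functor $X\mapsto\Lambda[[X]]$ is a monad on the category of sets, and
modules over this monad are called (left) \emph{$\Lambda$-contramodules}. They
form an abelian category, and the forgetful functor to $\Lambda$-modules is
exact. The \emph{free} contramodule $\Lambda[[X]]$ is projective, and
morphisms $\Lambda[[X]]\rarrow\fP$ correspond to arbitrary maps $X\rarrow\fP$.
Groups of contramodule morphisms are denoted by $\Hom^\Lambda$.

Any pro-$p$ $G$-module is a contramodule, and continuous homomorphisms of such
modules are contramodule morphisms. Another example is an Ext-$p$-complete
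abelian group~\cite{BK} with the trivial action of~$G$. Such a group need not
be $p$-adically separated.

Denote by $\m\fP$ the image of the structure map $\m[[\fP]]\rarrow\fP$. The
functor $\fP\mapsto\fP/\m\fP$ is right exact and takes $\Lambda[[X]]$ to the
free $\Lambda/\m$-module with the basis~$X$. Nakayama's lemma for
contramodules \cite[Lemma~1.3.1]{Pos}, which is proved there without any use
of commutativity, says that \emph{$\fP/\m\fP=0$ implies $\fP=0$}. We need the
following truncated version of \cite[Lemma~1.3.3]{Pos}.

\begin{lem} \label{contractible}
Let $\dotsb\rarrow\fK_1\rarrow\fK_0\rarrow0$ be a complex of projective
$\Lambda$-contramodules such that $H_i(\fK/\m\fK)=0$ for $i\le n$. Then there
are morphisms $s\colon\fK_i\rarrow\fK_{i+1}$ such that $ds+sd$ is the identity
on $\fK_i$ for all $i\le n$.
\end{lem}

\begin{proof}
Suppose that the complex vanishes in the degrees below $j$, where $j\le n$.
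The reduction modulo $\m$ of the cokernel of $\fK_{j+1}\rarrow\fK_j$ is
$H_j(\fK/\m\fK)=0$. By Nakayama's lemma, this differential is surjective. As
$\fK_j$ is projective, $\fK$ is the direct sum of a contractible two-term
complex and a complex of projective contramodules vanishing in the degrees
below $j+1$. Repeating this step, we decompose $\fK$ into a contractible
complex and a complex situated in the degrees above~$n$.
\end{proof}

\subsection{The comparison map} \label{comparison-sect}
Put $\fB_i=\Lambda[[G^i]]$, where $G^i$ is viewed as a set without topology.
Define the differential on the generators by the usual formula
\begin{multline*}
 d[g_1|\dotsb|g_i]=g_1[g_2|\dotsb|g_i]\\
 +\sum\nolimits_{j=1}^{i-1}(-1)^j[g_1|\dotsb|g_jg_{j+1}|\dotsb|g_i]
 +(-1)^i[g_1|\dotsb|g_{i-1}].
\end{multline*}
For any contramodule $\fP$, the complex $\Hom^\Lambda(\fB,\fP)$ consists of
all the cochains $G^i\rarrow\fP$ and computes $H^*(G,\fP)$.

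Choose a resolution $\fF\rarrow\Z_p$ of the trivial module by finitely
generated free $\Lambda$-modules. It is also a projective resolution in the
category of contramodules. We put $H^i_c(G,\fP)=H^i\Hom^\Lambda(\fF,\fP)$.
There is a morphism of complexes $\fB\rarrow\fF$ compatible with the
augmentations to $\Z_p$, and it is unique up to homotopy. It induces the maps
$$
 \varphi^i\colon H^i_c(G,\fP)\rarrow H^i(G,\fP).
$$
For a pro-$p$ module $\fP$, these are the continuous cohomology and the
comparison maps of the introduction. Indeed, the continuous bar resolution is
homotopy equivalent to $\fF$ and receives the obvious morphism from~$\fB$.

Denote by $\fK(G)$ the cone of the morphism $\fB\rarrow\fF$. This is a complex
of free contramodules with the terms $\fF_i\oplus\fB_{i-1}$.

\begin{prop} \label{reduction-prop}
For any $n\ge0$, the following conditions are equivalent:

\textup{(a)} for the finite module $\fP=\Lambda/\m$, the map $\varphi^i$ is
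bijective for $i<n$ and injective for $i=n$;

\textup{(b)} the complex $\fK(G)$ has a homotopy $s$ such that $ds+sd$ is the
identity in the degrees up to~$n$;

\textup{(c)} for every $\Lambda$-contramodule $\fP$, the map $\varphi^i$ is
bijective for $i<n$ and injective for $i=n$.
\end{prop}

\begin{proof}
Put $\fK=\fK(G)$. By the long exact sequence of a cone, the condition on the
maps $\varphi^i$ for a given $\fP$ means that $H^i\Hom^\Lambda(\fK,\fP)=0$ for
$i\le n$. So (b) implies~(c), and (c) obviously implies~(a). Since
$\Lambda/\m$ is semisimple, we have
$$
 H^i\Hom^\Lambda(\fK,\Lambda/\m)=
 \Hom_{\Lambda/\m}(H_i(\fK/\m\fK),\Lambda/\m),
$$
and this group is zero only when $H_i(\fK/\m\fK)$ is. Thus (a) implies~(b) by
Lemma~\ref{contractible}.
\end{proof}

\section{Rigid Frameworks in a Semisimple Group}

In this section $U=\exp L$ is a small group whose Lie algebra $\g$ is nonzero
and semisimple. We denote by $B$ the Killing form on $\g$ and put
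$Q(X)=B(X,X)$.

\subsection{Flexes}
For $x,y\in U$, set $\ell(x,y)=\log(x^{-1}y)$. Then
\begin{equation} \label{ell-eq}
 \ell(y,x)=-\ell(x,y)
 \qquad\text{and}\qquad
 \Ad(x)\ell(x,y)=\Ad(y)\ell(x,y).
\end{equation}
A \emph{flex} of a subset $S\subset U$ is a function $v\colon S\rarrow\g$ such
that
$$
 B(v(y)-v(x),\,\ell(x,y))=0\qquad\text{for all $x,y\in S$.}
$$
It follows from~\eqref{ell-eq} that $v(x)=\alpha+\Ad(x^{-1})\beta$ is a flex
for any $\alpha,\beta\in\g$. Flexes of this form are called \emph{trivial}.

The meaning of the definition is as follows. The terms linear in $u$ in the
series $\log(e^Ze^u)$ and $\log(e^ue^Z)$ are equal to $u$ modulo $[Z,\g]$, and
the subspace $[Z,\g]$ is orthogonal to~$Z$. Hence
\begin{equation} \label{variation}
 \frac d{d\epsilon}\Big|_{\epsilon=0}
 Q\bigl(\ell(xe^{\epsilon v(x)},\,ye^{\epsilon v(y)})\bigr)
 =2B(v(y)-v(x),\,\ell(x,y)).
\end{equation}
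So a flex is an infinitesimal motion of the points of $S$ preserving their
squared distances $Q(\ell(x,y))$. The trivial flexes are the motions by left
and right translations.

\subsection{Analytic flexes}
The next two lemmas are classical for real groups.

\begin{lem} \label{inner}
Let $D\colon\g\rarrow\g$ be a skew-symmetric operator such that
$$
 B([DX,Y]+[X,DY],\,[X,Y])=0\qquad\text{for all $X,Y\in\g$.}
$$
Then $D=\ad\beta$ for some $\beta\in\g$.
\end{lem}

\begin{proof}
The form $B([X,Y],[Z,W])$ has the symmetries of a Riemann curvature tensor,
including the Bianchi identity. Therefore, so does its derivative along~$D$,
\begin{multline*}
 T(X,Y,Z,W)=B([DX,Y]+[X,DY],\,[Z,W])\\
 +B([X,Y],\,[DZ,W]+[Z,DW]).
\end{multline*}
In characteristic zero, such a tensor is recovered from the values
$T(X,Y,X,Y)$ by polarization. Thus $T=0$. Since $B$ is invariant and
nondegenerate, and $D$ is skew-symmetric, this can be rewritten as
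\begin{equation} \label{triple}
 [D,\,\ad[X,Y]]=\ad([DX,Y]+[X,DY]).
\end{equation}
As $\g=[\g,\g]$, the operator $D$ normalizes $\ad\g$. All the derivations of
$\g$ being inner, there is $\beta\in\g$ such that $C=D-\ad\beta$ commutes with
$\ad\g$. Equation~\eqref{triple} holds for $\ad\beta$ in place of $D$, hence
also for~$C$. It gives $0=[CX,Y]+[X,CY]=2C[X,Y]$, so $C=0$.
\end{proof}

\begin{lem} \label{killing}
Any analytic flex of a neighborhood of\/ $1$ in $U$ coincides with a trivial
flex on a smaller neighborhood.
\end{lem}

\begin{proof}
We use the coordinate $X=\log x$. Put $\delta(X,Y)=Q(\ell(e^X,e^Y))$. From
$$
 \ell(e^X,e^Y)=Y-X-\tfrac12[X,Y]+\tfrac1{12}[X+Y,[X,Y]]+\dotsb
$$
and the invariance of $B$ one obtains
$$
 \delta(X,Y)=Q(Y-X)-\tfrac1{12}Q([X,Y])+(\text{terms of degree $\ge5$}).
$$
Given an analytic flex $v$, let $\xi(X)$ be the derivative of
$\log(e^Xe^{\epsilon v(e^X)})$ at $\epsilon=0$. This is the vector field $v$
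written in our coordinate; it vanishes exactly where $v$ does.
By~\eqref{variation},
\begin{equation} \label{killing-eq}
 \frac d{d\epsilon}\Big|_{\epsilon=0}
 \delta(X+\epsilon\xi(X),\,Y+\epsilon\xi(Y))=0.
\end{equation}
Let $\xi=\xi_0+\xi_1+\dotsb$ be the Taylor expansion. Subtracting the constant
flex $v(1)$, we can assume that $\xi_0=0$.

The part of~\eqref{killing-eq} of degree~$2$ says that the operator $D=\xi_1$
is skew-symmetric. The part of degree~$4$ is
$$
 2B(\xi_3(Y)-\xi_3(X),\,Y-X)-\tfrac16B([DX,Y]+[X,DY],\,[X,Y])=0.
$$
The second summand has bidegree $(2,2)$ in $(X,Y)$, while the first one has no
terms of this bidegree. By Lemma~\ref{inner}, we have $D=\ad\beta$.

The trivial flex $\Ad(x^{-1})\beta-\beta$ is the velocity of the conjugation
by $e^{\epsilon\beta}$, so its vector field is $X\mapsto[\beta,X]$.
Subtracting it, we can assume that $\xi_1=0$ as well. Now if $k\ge2$ and all
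the terms of $\xi$ of degree below $k$ vanish, then the part
of~\eqref{killing-eq} of degree $k+1$ reads $B(\xi_k(Y)-\xi_k(X),\,Y-X)=0$.
Its component of bidegree $(1,k)$ gives $B(\xi_k(Y),X)=0$, hence $\xi_k=0$. By
induction, the Taylor series of $\xi$ is zero.
\end{proof}

\subsection{Finite rigid sets}
A finite subset $S\subset U$ containing~$1$ will be called \emph{rigid} if
\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item every flex of $S$ has the form $\alpha+\Ad(x^{-1})\beta$ for a unique
pair $\alpha,\beta\in\g$; and
\item for every $x\in S$, the vectors $\ell(x,y)$, $y\in S$, span~$\g$.
\end{enumerate}

\begin{prop} \label{rigid-exists}
The group $U$ contains a finite rigid subset.
\end{prop}

\begin{proof}
Let $X_1,\dotsc,X_d$ be a basis of $L$. Put $b_i=\exp X_i$ and
$S_0=\{b_1,\dotsc,b_d\}$. Choose an open subgroup $W\subset\exp(pL)$ such that
the vectors $\ell(b_i,y)$ form a basis of $\g$ for every $y\in W$.

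Given $c=(c_1,\dotsc,c_d)\in\g^d$, define a function $v_c$ on $S_0\cup W$ by
the conditions $v_c(b_i)=c_i$ and
$$
 B(v_c(y)-c_i,\,\ell(b_i,y))=0,\qquad y\in W,\quad i=1,\dotsc,d.
$$
It depends linearly on $c$ and is analytic on~$W$. For any $T\subset W$, every
flex of $S_0\cup T$ is the restriction of some~$v_c$. Let $V(T)\subset\g^d$ be
the subspace of all $c$ for which this restriction is a flex. Then $V(W)$ is
the intersection of the subspaces $V(T)$ over the finite subsets $T\subset W$.
As $\g^d$ is finite-dimensional, $V(T)=V(W)$ for all large enough finite~$T$.

Let $c\in V(W)$. By Lemma~\ref{killing}, subtracting a trivial flex from $v_c$
produces a flex $v'$ of $S_0\cup W$ vanishing on an open subgroup
$W'\subset W$. The vector $v'(b_i)$ is orthogonal to the nonempty open subset
$\ell(b_i,W')\subset\g$, so it is zero. Therefore $v'=v_0=0$. We have shown
that all the flexes of $S=S_0\cup T$ are trivial when $T$ is large enough.

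We can assume that $1\in T$. If $\alpha+\Ad(x^{-1})\beta$ vanishes on $S$,
then $\alpha=-\beta$ and $\beta$ is fixed by all the operators $\Ad(b_i)$.
Then $\beta$ is annihilated by their logarithms $\ad X_i$, hence $\beta=0$.
This proves~(i). Condition~(ii) holds for $x\in T$ by the choice of~$W$. It
holds for $x=b_i$ when $T$ is large enough, since $\ell(b_i,W)$ spans~$\g$.
\end{proof}

\begin{cor} \label{static}
Let $h_0,\dotsc,h_n\in U$ be a sequence, possibly with repetitions, whose set
of values $S$ is rigid. Then the map
$$
 \pi\colon\g^{n+1}\rarrow\g\oplus\g,\qquad
 (\zeta_0,\dotsc,\zeta_n)\longmapsto
 \Bigl(\sum\nolimits_j\zeta_j,\ \sum\nolimits_j\Ad(h_j)\zeta_j\Bigr)
$$
is surjective. Its kernel is spanned by the vectors $\zeta^{ab}$,
$0\le a<b\le n$, having the component $\ell(h_a,h_b)$ at the place~$a$, the
component $-\ell(h_a,h_b)$ at the place~$b$, and zeros elsewhere.
\end{cor}

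\begin{proof}
The map adjoint to $\pi$ with respect to $B$ takes $(\alpha,\beta)$ to the
sequence $\alpha+\Ad(h_j^{-1})\beta$. It is injective by~(i), so $\pi$ is
surjective. The vectors $\zeta^{ab}$ belong to $\ker\pi$ by~\eqref{ell-eq}. It
remains to check that any sequence $(v_0,\dotsc,v_n)$ orthogonal to all of
them lies in the image of the adjoint map.

We have $B(v_a-v_b,\,\ell(h_a,h_b))=0$ for all $a$ and~$b$. If $h_a=h_{a'}$,
then $v_a-v_{a'}$ is orthogonal to all the vectors $\ell(h_a,h_b)$, so
$v_a=v_{a'}$ by~(ii). Thus our sequence comes from a flex of $S$, which is
trivial by~(i).
\end{proof}

\section{Bending and Central Extensions}

\subsection{Bending a closed polygon} \label{bending-sect}
We keep the assumptions of Section~2. A \emph{rigid polygon} is a sequence
$h_0,\dotsc,h_n\in U$ with $h_0=h_n=1$ whose set of values is rigid. Rigid
polygons exist by Proposition~\ref{rigid-exists}. The \emph{sides} of the
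polygon are $x_i=h_{i-1}^{-1}h_i$.

For $g=(g_1,\dotsc,g_n)\in U^n$ and $0\le a<b\le n$, put
$$
 w_{ab}(g)=(g_{a+1}x_{a+1}g_{a+1}^{-1})\dotsm(g_bx_bg_b^{-1}),
 \qquad \psi(g)=w_{0n}(g).
$$
At the point $e=(1,\dotsc,1)$, we have $w_{ab}(e)=h_a^{-1}h_b$ and
$\psi(e)=1$. The \emph{bending} $\tau_{ab}^t\colon U^n\rarrow U^n$ with the
parameter $t\in\Z_p$ replaces $g_i$ with $w_{ab}(g)^tg_i$ for $a<i\le b$ and
leaves the other components unchanged. It conjugates $w_{ab}(g)$ by a power of
itself, so $\psi\circ\tau_{ab}^t=\psi$.

\begin{lem} \label{transitive}
For a rigid polygon, the map $\psi\colon U^n\rarrow U$ has an analytic section
$\rho$, defined in a neighborhood of\/ $1$, with $\rho(1)=e$. For any integer
$m\ge1$, every point $g\in U^n$ close enough to $e$ is obtained from
$\rho(\psi(g))$ by finitely many bendings with the parameters in $m\Z_p$.
\end{lem}

\begin{proof}
To a tangent vector $(\eta_1,\dotsc,\eta_n)\in\g^n$ at $e$, assign the sequence
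$\zeta_j=\eta_{j+1}-\eta_j$, $0\le j\le n$, where $\eta_0=\eta_{n+1}=0$. This
identifies $\g^n$ with the subspace $\sum_j\zeta_j=0$ in $\g^{n+1}$. The
differential of $\psi$ at $e$ is
$$
 d\psi(\eta)=\sum_{i=1}^n(\Ad(h_{i-1})-\Ad(h_i))\eta_i
 =\sum_{j=0}^n\Ad(h_j)\zeta_j.
$$
The velocity of the curve $\tau_{ab}^t(e)$ at $t=0$ has the components
$\eta_i=\ell(h_a,h_b)$ for $a<i\le b$ and $\eta_i=0$ otherwise. So it
corresponds to the vector~$\zeta^{ab}$. By Corollary~\ref{static}, the map
$d\psi$ is surjective and its kernel is spanned by these velocities. In
particular, a section $\rho$ exists over some open subgroup $W\subset U$.

Enumerate the bendings as $\tau_1,\dotsc,\tau_N$, where $N=n(n+1)/2$, and
consider the analytic map
$$
 \Theta\colon(m\Z_p)^N\times W\rarrow U^n,\qquad
 \Theta(t,z)=\tau_1^{t_1}\dotsm\tau_N^{t_N}(\rho(z)).
$$
The image of its differential at $(0,1)$ contains both $\ker d\psi$ and the
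complementary subspace $d\rho(\g)$. Hence the image of $\Theta$ is a
neighborhood of~$e$. It remains to notice that $\psi(\Theta(t,z))=z$.
\end{proof}

\subsection{Semisimple groups}
Given a central extension $E$ of a group $U$, the action of $E$ on itself by
conjugation factorizes through~$U$. We denote this action by
$(g,y)\mapsto{}^gy$, where $g\in U$ and $y\in E$.

\begin{prop} \label{semisimple-split}
Let $U$ be a small group with a semisimple Lie algebra, and let
$1\rarrow A\rarrow E\rarrow U\rarrow1$ be an abstract central extension.
Assume that, for some integer $m\ge1$, the liftings of $x$ and $x^t$ commute
in $E$ for all $x\in U$ and $t\in m\Z_p$. Then the extension splits over an
open subgroup of~$U$.
\end{prop}

\begin{proof}
We can assume that $U\ne1$. Choose a rigid polygon and liftings
$\tilde x_i\in E$ of its sides such that $\tilde x_1\dotsm\tilde x_n=1$.
Define a lifting of the map $\psi$ by
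$$
 \Psi\colon U^n\rarrow E,\qquad
 \Psi(g)={}^{g_1}\tilde x_1\dotsm{}^{g_n}\tilde x_n.
$$
The product of the factors with the numbers $a<i\le b$ is a lifting
$\tilde w$ of the element $w=w_{ab}(g)$. The bending $\tau_{ab}^t$ replaces it
with ${}^{w^t}\tilde w$, which equals $\tilde w$ when $t\in m\Z_p$. By
Lemma~\ref{transitive}, it follows that $\Psi(g)=\Psi(\rho(\psi(g)))$ for $g$
close to~$e$. In other words, \emph{in a neighborhood of $e$, the value of
$\Psi$ depends only on the value of~$\psi$}.

Let us apply this conclusion to the polygon
$h_0,h_1,\dotsc,h_n,h_1,\dotsc,h_n$, which goes around the original one twice.
It has the same set of vertices, so it is rigid. Using the same liftings of
the sides, we obtain the maps
$$
 (g,g')\longmapsto\psi(g)\psi(g')
 \qquad\text{and}\qquad
 (g,g')\longmapsto\Psi(g)\Psi(g').
$$
Thus the value of the second map depends only on the value of the first one in
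some neighborhood $\Omega$ of $(e,e)$ in $U^{2n}$.

Choose an open subgroup $W\subset U$ such that $\rho$ is defined on $W$ and
$\rho(W)\times\rho(W)\subset\Omega$. The map $\sigma=\Psi\circ\rho$ is a
section of the extension over~$W$. For $z,z'\in W$, the first of our two maps
takes the same value $zz'$ at the points $(\rho(z),\rho(z'))$ and
$(\rho(zz'),e)$ of~$\Omega$. Therefore,
$$
 \sigma(z)\sigma(z')=\sigma(zz')\Psi(e)=\sigma(zz').
$$
So $\sigma$ is a homomorphism.
\end{proof}

\subsection{Arbitrary groups}

\begin{thm} \label{local-split}
Let $G$ be a $p$-adic Lie group and $A$ be an abelian group annihilated by an
integer $m\ge1$. Then any abstract central extension
$1\rarrow A\rarrow E\rarrow G\rarrow1$ splits over an open subgroup of~$G$.
\end{thm}

\begin{proof}
We argue by induction on the dimension and can assume that $G=\exp L$ is
small. On any abelian subgroup of $G$, the commutator of liftings is a
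bimultiplicative pairing with values in~$A$. It vanishes when one of the
arguments is an $m$-th power in this subgroup. In particular, the assumption
of Proposition~\ref{semisimple-split} is satisfied, and we are done if $\g$ is
semisimple.

Otherwise, $\g$ has a nonzero abelian ideal $\mathfrak a$. Then
$R=\exp(\mathfrak a\cap L)$ is a closed, normal, torsion-free abelian subgroup
of~$G$. Denote by $R^m$ the subgroup of $m$-th powers in~$R$. As explained
above, the preimage of $R^m$ in $E$ is abelian. For $y\in R^m$ and its lifting
$\tilde y\in E$, the element $\tilde y^m$ depends only on $y$, and $y$ is
determined by~$y^m$. So the rule $y^m\mapsto\tilde y^m$ defines a splitting of
the extension over $R'=R^{m^2}$. This splitting commutes with conjugations,
hence its image $N$ is normal in~$E$.

Now $E/N$ is a central extension of $G/R'$ by~$A$. The $p$-adic Lie group
$G/R'$ has the Lie algebra $\g/\mathfrak a$. By the induction hypothesis,
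there is a subgroup in $E/N$ projecting isomorphically onto an open subgroup
of $G/R'$. Its preimage in $E$ projects isomorphically onto an open subgroup
of~$G$.
\end{proof}

\section{The Comparison Theorem and Its Consequences}

\subsection{Comparison of cohomology}

\begin{thm} \label{main-thm}
Let $G$ be a compact $p$-adic Lie group, and let $M$ be either

\textup{(a)} a finite $G$-module, or

\textup{(b)} a contramodule over $\Z_p[[G]]$.

\noindent
Then the map $\varphi^i\colon H^i_c(G,M)\rarrow H^i(G,M)$ is bijective for
$i\le2$ and injective for $i=3$.
\end{thm}

\begin{proof}
Part~(a): by Lemma~\ref{finite-index}, the action of $G$ on $M$ is continuous.
Let $U$ range over the open normal subgroups of $G$ acting trivially on~$M$.
Pass to the inductive limit in the Hochschild--Serre spectral sequences of
abstract groups
$$
 E_2^{ab}=H^a(G/U,\,H^b(U,M))\ \Longrightarrow\ H^{a+b}(G,M).
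$$
The row $b=0$ becomes $H^a_c(G,M)$, and the edge maps become the
maps~$\varphi^a$.

Any class in $H^1(U,M)$ vanishes on a smaller open subgroup by
Lemma~\ref{finite-index}. So does any class in $H^2(U,M)$, by
Theorem~\ref{local-split}. A cochain on the finite group $G/U$ takes finitely
many values, so the rows $b=1$ and $b=2$ vanish in the limit. This proves the
assertion.

Part~(b): by part~(a), condition~(a) of Proposition~\ref{reduction-prop} holds
for $n=3$. Hence so do conditions (b) and~(c) of that proposition.
\end{proof}

\begin{rem}
The theorem does not extend to discrete torsion modules of infinite length.
For $G=\Z_p$ and the trivial module $M=\Q_p/\Z_p$, one has $H^2_c(G,M)=0$,
while $H^2(G,M)=\Hom(\bigwedge^2_\Z\Z_p,\,M)\ne0$. The same applies to
$M=\Q_p$.
\end{rem}

\subsection{Abstract extensions} \label{extensions-sect}

\begin{cor} \label{extensions}
Let $1\rarrow N\rarrow E\rarrow G\rarrow1$ be an extension of abstract groups,
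where $G$ is a $p$-adic Lie group.

\textup{(a)} If $N$ is finite, then $E$ has a unique structure of $p$-adic Lie
group for which $E\rarrow G$ is a local isomorphism.

\textup{(b)} If $N$ and $G$ are compact $p$-adic Lie groups, then $E$ has a
structure of compact $p$-adic Lie group inducing the given topologies on $N$
and~$G$.
\end{cor}

\begin{proof}
Part~(a): let $E_0\subset E$ be the preimage of a compact open subgroup
of~$G$. The centralizer of $N$ has finite index in $E_0$, so its image in $G$
is open by Lemma~\ref{finite-index}. This centralizer is a central extension
of its image by the center of~$N$. By Theorem~\ref{local-split}, there is a
splitting $\sigma\colon W\rarrow E$ over a compact open subgroup
$W\subset G$.

Any two such splittings agree near~$1$. Indeed, we can assume that they are
defined on the same $W$; then their images have finite index in the preimage
of $W$, so they agree on a subgroup of finite index in~$W$. A conjugate of
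$\sigma$ by an element of $E$ is another such splitting. Hence the images
under $\sigma$ of the open subgroups of $W$ form a base of neighborhoods of
the unit for a group topology on~$E$. It has the required property, and it is
unique because the germ of $\sigma$ is.

Part~(b): let $N_j\subset N$ be the subgroup generated by the $j!$-th powers.
These subgroups are open in $N$, normal in $E$, and form a base of
neighborhoods of the unit in~$N$. By part~(a), the groups $E/N_j$ are compact
$p$-adic Lie groups. The maps between them are continuous by
Lemma~\ref{finite-index}. Since $N=\varprojlim N/N_j$, we have
$E=\varprojlim E/N_j$. This makes $E$ a profinite group and a topological
extension of $G$ by $N$, hence a $p$-adic Lie group.
\end{proof}

\subsection{The Schur multiplier} \label{schur-sect}
In the notation of Section~\ref{comparison-sect}, the continuous homology
$H^c_*(G,\Z_p)$ is the homology of the complex $\Z_p\otimes_\Lambda\fF$. For
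commuting elements $x,y\in G$, we denote by $x\wedge y\in H_2(G,\Z)$ the image
of the fundamental class of $\Z^2$ under the homomorphism defined by $x$
and~$y$.

\begin{thm}
Let $G$ be a pro-$p$-group which is a $p$-adic Lie group. Then

\textup{(a)} the natural map $H_2(G,\Z)\rarrow H_2^c(G,\Z_p)$ is surjective
and its kernel $D$ is divisible, so
$H_2(G,\Z)\simeq H_2^c(G,\Z_p)\oplus D$;

\textup{(b)} if the Lie algebra of $G$ is semisimple, then $D$ is generated by
the classes $x\wedge x^t$ with $x\in G$ and $t\in\Z_p$.
\end{thm}

\begin{proof}
Put $H=H_2(G,\Z)$ and $H^c=H_2^c(G,\Z_p)$.

Part~(a): let $C$ be the bar complex computing $H_*(G,\Z)$, and let
$\widehat C$ be its termwise $p$-adic completion. The augmentation
$\Lambda\rarrow\Z_p$ defines an additive functor
$\Lambda[[X]]\mapsto\Z_p[[X]]$ on free contramodules. It takes the morphism
$\fB\rarrow\fF$ to a morphism $\widehat C\rarrow\Z_p\otimes_\Lambda\fF$. The
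homotopy of Proposition~\ref{reduction-prop}(b) shows that the cone of the
latter morphism is exact in the degrees up to~$3$. Thus
$H_2(\widehat C)=H^c$.

As for any complex of free abelian groups, there is an exact sequence
$$
 0\rarrow\Ext(\Z/p^\infty,H)\rarrow H_2(\widehat C)\rarrow
 \Hom(\Z/p^\infty,H_1(G,\Z))\rarrow0
$$
(cf.~\cite[Chapter~VI]{BK}). The last term vanishes, because $G/[G,G]$ is a
pro-$p$-group. So our map is the connecting homomorphism
$H\rarrow\Ext(\Z/p^\infty,H)$. Its kernel $D$ is the image of
$\Hom(\Z[1/p],H)$, which is $p$-divisible. For a prime $l\ne p$, we have
$H^2(G,\F_l)=0$ by Theorem~\ref{main-thm}(a), hence $H=lH$. Since the group
$H/D\subset H^c$ has no $l$-torsion, it follows that $D=lD$.

To prove the surjectivity, write $G=F/R$, where $F$ is a free pro-$p$-group of
finite rank. Then $E=F/\overline{[R,F]}$ is a central extension of $G$ by
$A=R/\overline{[R,F]}$. Evaluation of its class defines a map $H^c\rarrow A$.
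By the Hopf formula for pro-$p$-groups, this is an isomorphism onto
$A\cap\overline{[E,E]}$. By the five-term exact sequence of the same extension
viewed as an abstract one, the image of the composition
$H\rarrow H^c\rarrow A$ is $A\cap[E,E]$. It remains to recall that $[E,E]$ is
closed.

Part~(b): let $D'\subset H$ be the subgroup generated by the classes
$x\wedge x^t$. They come from the divisible group $H_2(\Z_p,\Z)$, so
$D'\subset D$. The group $A=D/D'$ is divisible, and the projection
$D\rarrow A$ extends to a surjection $\chi\colon H\rarrow A$. By the universal
coefficient theorem, $\chi$ comes from the class of a central extension of $G$
by~$A$. In this extension the liftings of $x$ and $x^t$ commute, since
$\chi(x\wedge x^t)=0$. By Proposition~\ref{semisimple-split}, the class
vanishes on a subgroup of some finite index~$k$. Then it is annihilated
by~$k$. Hence $k\chi=0$ and $A=kA=0$.
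\end{proof}

\subsection{Homological localization} \label{bousfield-sect}
A group homomorphism is called an \emph{$H\Z/p$-map} if it is bijective on
$H_1(-,\F_p)$ and surjective on $H_2(-,\F_p)$. A group $G$ is
\emph{$H\Z/p$-local} if the functor $\Hom(-,G)$ takes all such maps to
bijections. The \emph{$H\Z/p$-localization} of a group is an $H\Z/p$-map from
it to a local group; it is unique up to isomorphism. Finite $p$-groups and
their projective limits are local~\cite{Bou}.

\begin{cor}
Let $\Gamma$ be a group whose pro-$p$-completion $G$ is a $p$-adic Lie group.
Then $\Gamma\rarrow G$ is the $H\Z/p$-localization of\/~$\Gamma$. In
particular, if\/ $\Gamma$ is itself $H\Z/p$-local, then $\Gamma=G$.
\end{cor}

\begin{proof}
The map $H^1_c(G,\F_p)\rarrow H^1(\Gamma,\F_p)$ is bijective by the definition
of~$G$. The map $H^2_c(G,\F_p)\rarrow H^2(\Gamma,\F_p)$ is injective. Indeed,
a continuous central extension $E$ of $G$ by $\F_p$ is a pro-$p$-group, so any
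lifting $\Gamma\rarrow E$ extends to a splitting $G\rarrow E$. By
Theorem~\ref{main-thm}, both assertions remain true with the abstract
cohomology of $G$ in place of the continuous one. Passing to the homology by
duality, we see that $\Gamma\rarrow G$ is an $H\Z/p$-map.
\end{proof}

\begin{ex}
Let $\Gamma$ be a subgroup of finite index in $\SL_n(\Z)$, $n\ge3$. By the
congruence subgroup theorem~\cite{BMS}, its profinite completion is open in
$\prod_q\SL_n(\Z_q)$. So it has a subgroup of finite index $\prod_qU_q$, where
$U_q$ is open in $\SL_n(\Z_q)$ and is the whole perfect group $\SL_n(\Z_q)$
for almost all primes~$q$. For $q\ne p$, the maximal pro-$p$-quotient of $U_q$
is finite, and it is trivial for almost all~$q$. Hence the image of $U_p$ is
open in the pro-$p$-completion of $\Gamma$. This completion is therefore a
$p$-adic Lie group, and it is the $H\Z/p$-localization of~$\Gamma$.
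\end{ex}

\end{document}
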